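\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Encode}{\textsc{Encode}}
\newcommand{\Complete}{\textsc{Complete}}
\newcommand{\Reduce}{\textsc{Reduce}}
\newcommand{\Flip}{\textsc{Flip}}
\newcommand{\Succ}{\textsc{Succ}}
\newcommand{\Next}{\textsc{Next}}
\newcommand{\Parent}{\textsc{Parent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomial delay and near-optimal space\\ for minimal chordal completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brosse, Limouzy and Mary proved that the minimal chordal completions of a graph can be listed with polynomial delay and polynomial space. We reduce the space almost to the information-theoretic limit. Let the graph have $n$ vertices and $M$ minimal chordal completions, and let $d\le\log_2 M$ be the VC dimension of the family of their fill sets. We give a deterministic polynomial delay algorithm that uses $O((1+\min\{d,n\})\log n)$ bits besides the read-only input. This bound is optimal as a function of $n$ and $d$. On each individual graph it is within a factor $O(\log n)$ of what any deterministic listing algorithm needs. In particular, the space is polylogarithmic whenever $M$ is quasi-polynomial.

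The algorithm never writes a solution in its memory. It works on codes: we show that every minimal chordal completion can be recovered in logarithmic space from $O(d)$ vertices. The same codes give a dichotomy. A hereditary class either has polynomially many minimal chordal completions, which can then be listed in logarithmic space, or contains graphs that have exponentially many.
\end{abstract}

\section{Introduction}\label{sec:intro}

Chordal graphs, studied since the work of Dirac \cite{Dirac}, are the graphs that have a tree decomposition into cliques. Choosing a tree decomposition of an arbitrary graph therefore amounts to adding edges until the graph is chordal. It is NP-hard to do so while minimising the largest clique \cite{ACP} or the number of added edges \cite{Yannakakis}. An \emph{inclusion-wise minimal} chordal completion, on the other hand, can be found in polynomial time \cite{RTL}, and many algorithms are known for this task \cite{Heggernes}.

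Applications rate tree decompositions by many different criteria, so it is useful to produce all minimal completions and let the application choose. There may be exponentially many of them, and the usual requirement on a listing algorithm is \emph{polynomial delay} \cite{JYP}: the time before the first output, between two outputs and after the last one must be polynomial in the input size. Carmeli, Kenig, Kimelfeld and Kr\"oll \cite{CKKK} listed the minimal completions in incremental polynomial time and exponential space. Ravid, Medini and Kimelfeld \cite{RMK} studied ranked enumeration. Brosse, Limouzy and Mary \cite{BLM}, building on the Proximity Search of Conte and Uno \cite{CU}, obtained polynomial delay together with polynomial space. For the related problem of listing potential maximal cliques, see \cite{BCLPR,Kenig}.

\bigskip
This article is about the space. The algorithm of \cite{BLM} keeps whole solutions in memory, along with orderings of their non-edges, and these have size quadratic in the number $n$ of vertices. Algorithms with much smaller memory are known for some other listing problems, such as maximal cliques \cite{CGMV}. To our knowledge, none was known for minimal chordal completions.

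There is a simple limit to what can be achieved. A deterministic algorithm that prints $M$ different solutions passes through $M$ different states, so it needs $\Omega(\log M)$ bits. We come close to this limit on every graph. Say that a set $X$ of non-edges is \emph{shattered} if every subset of $X$ is exactly the set of pairs of $X$ added by some minimal completion. The \emph{dimension} $d$ of the graph is the largest size of a shattered set. It is the VC dimension \cite{VC} of the family of solutions, and clearly $d\le\log_2M$. Our main result is the following.

\begin{theorem}\label{thm:main}
The minimal chordal completions of an $n$-vertex graph of dimension $d$ can be listed without repetition, deterministically, with polynomial delay and with
\[O\big((1+\min\{d,n\})\log n\big)\]
bits of working space. The delay is bounded by a polynomial in $n$ alone, and $d$ need not be known.
\end{theorem}

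Thus the space is always $O(n\log n)$, and also always $O(\log(2M)\log n)$. It is logarithmic on graphs of bounded dimension. The bound cannot be improved in terms of $n$ and $d$, even if the requirement on the delay is dropped.

\begin{theorem}\label{thm:lower}
For all $n$ and $1\le d\le n/4$, there is an $n$-vertex graph of dimension at most $d$ on which every deterministic algorithm that lists the minimal chordal completions uses $\Omega(d\log n)$ bits.
\end{theorem}

For classes closed under taking induced subgraphs, we show that there is nothing between logarithmic and linear space.

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be a hereditary class of graphs. One of the following holds.
\begin{enumerate}
\item The $n$-vertex graphs of $\cC$ have $n^{O(1)}$ minimal chordal completions, and these can be listed in polynomial total time with $O(\log n)$ bits.
\item For some $\varepsilon>0$ and infinitely many $n$, some $n$-vertex graph of $\cC$ has at least $2^{\varepsilon n}$ minimal chordal completions. Listing them deterministically takes $\Omega(n)$ bits.
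\end{enumerate}
\end{theorem}

The main new ingredient is an encoding of every minimal completion by $O(d)$ vertices, in the spirit of sample compression \cite{LW}. We combine it with several existing ideas. Describing a minimal separator by a few vertices that dominate it is a central tool in the study of graphs with few minimal separators \cite{ACDTTV,GL}. Building a minimal completion one vertex at a time is due to Berry, Heggernes and Villanger \cite{BHV}. The flip operation and the definition of a parent through a \emph{canonical path} come from \cite{BLM}. We replace the edge ordering used there by a local rule that can be evaluated in logarithmic space.

Our delay is a polynomial of large degree, since we rely on Reingold's connectivity algorithm \cite{Reingold}, and we make no attempt to optimise it. Also, on an individual graph $d\log n$ can exceed $\log M$ by a factor $\log n$. We do not know whether $O(\log M+\log n)$ bits always suffice for polynomial delay.

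\bigskip
Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:codes} constructs the codes, and Section~\ref{sec:compute} shows how to compute minimal completions in coded form. The enumeration algorithm is given in Section~\ref{sec:enum}. Theorems~\ref{thm:lower} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:lower}.

\section{Definitions and preliminary results}\label{sec:prelim}

Graphs are finite, simple and undirected, and edges are sets of two vertices. The input graph $G$ has vertices $v_1,\dots,v_n$ with $n\ge2$, and we put $V_j=\{v_1,\dots,v_j\}$. For graphs on the same vertices, $H\subseteq K$ means that every edge of $H$ is an edge of $K$. For a vertex set $A$, we write $N_G(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N_G[A]=A\cup N_G(A)$. The set $A$ \emph{dominates} $S$ if $S\subseteq N_G(A)$. Connected sets are non-empty.

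A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. A \emph{chordal completion} of $G$ is a chordal graph $H\supseteq G$. The edges of $H$ that are not in $G$ are its \emph{fill edges}. We write $\cM(G)$ for the set of inclusion-wise minimal chordal completions, called \emph{minimal completions} for short, and $d(G)$ for the dimension defined in the introduction.

A component $D$ of $G-S$ is \emph{full} if $N_G(D)=S$. The set $S$ is a \emph{minimal separator} if it has at least two full components; in a disconnected graph this includes $S=\emptyset$. A minimal separator is \emph{parallel} to $S$ if it meets at most one component of $G-S$. This relation is symmetric \cite{PS}. To \emph{saturate} a set is to turn it into a clique, and $G_\cS$ denotes the result of saturating every member of a family $\cS$.

We use the following classical facts.

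\begin{theorem}[\cite{Dirac,Gavril,Rose,RTL}]\label{thm:chordal}
A graph is chordal if and only if it has a tree decomposition whose bags are cliques. Moreover, let $H$ be a chordal graph.
\begin{enumerate}
\item $H$ has fewer minimal separators than vertices, and they are cliques.
\item Each full component of a minimal separator $S$ contains a vertex adjacent to all of $S$. Hence $S=N_H(a)\cap N_H(b)$ for some $a$ and $b$ taken in any two prescribed full components.
\item Every edge of a cycle of $H$ forms a triangle with some vertex of that cycle.
\item If $H'\subsetneq H$ is chordal, some edge of $H$ that is not in $H'$ can be deleted from $H$ without creating a hole.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{KKS,PS}, see also \cite{Heggernes}]\label{thm:PS}
Let $G$ be a graph and $H\in\cM(G)$.
\begin{enumerate}
\item The minimal separators of $H$ form a maximal family of pairwise parallel minimal separators of $G$, and saturating them in $G$ gives $H$.
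\item For a minimal separator $S$ of $H$, the graphs $G-S$ and $H-S$ have the same components and the same full components.
\item If $\cS$ is a family of pairwise parallel minimal separators of $G$, then $\cM(G_\cS)\subseteq\cM(G)$.
\item A minimal separator of $G$ that is a clique of $H$ is a minimal separator of $H$.
\end{enumerate}
\end{theorem}

The last item follows from the first two, since a clique of $H$ meets at most one component of any $H-S$. The next lemma is a form of the vertex insertion of \cite{BHV}. We include a proof because we need the closed formula.

\begin{lemma}\label{lem:insert}
Let $x$ be a vertex of $G$ and $H'\in\cM(G-x)$. Let $Z$ be the union of $N_G(x)$ and of all minimal separators of $H'$ that have two full components meeting $N_G(x)$. Adding $x$ to $H'$ with neighbourhood $Z$ gives a minimal completion of $G$.
\end{lemma}

\begin{proof}
Adding $x$ to $H'$ as a universal vertex gives a chordal graph. Inside it, take a minimal chordal graph $H$ containing the edges of $G$ and of $H'$. Then $H-x=H'$. Any chordal graph between $G$ and $H$ restricts to $H'$, by minimality of $H'$, and so equals $H$. Hence $H\in\cM(G)$. We show that $N_H(x)=Z$.

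Let $w$ belong to a minimal separator of $H'$ with full components $C_1,C_2$ meeting $N_G(x)$. For $i=1,2$, take a shortest path of $H'[C_i\cup\{w\}]$ from $w$ to $N_H(x)\cap C_i$. If $xw$ were not an edge of $H$, these paths would form a hole with $x$. So $Z\subseteq N_H(x)$. Conversely, by Theorem~\ref{thm:PS}, a fill edge $xw$ lies in a minimal separator $S$ of $H$ whose full components all meet $N_G(x)$. They are also full components of $S\setminus\{x\}$ in $H'$, so $w\in Z$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $G$ be a graph.
\begin{enumerate}
\item Induced subgraphs of $G$ have dimension at most $d(G)$. So does $G_\cS$ for every family $\cS$ of pairwise parallel minimal separators.
\item Suppose that $V(G)=A\cup B$, that $A\cap B$ is a clique, and that no edge joins $A\setminus B$ to $B\setminus A$. Then $d(G)\ge d(G[A])+d(G[B])$.
\item For every vertex $v$, some minimal completion has no fill edge at $v$.
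\end{enumerate}
\end{lemma}

\begin{proof}
1. This follows from Lemma~\ref{lem:insert} and Theorem~\ref{thm:PS}(3).

2. The union of two chordal graphs that meet in a clique is chordal. So the union of a member of $\cM(G[A])$ and a member of $\cM(G[B])$ is a chordal completion, and it is minimal because both restrictions are. The non-edges of $G[A]$ and of $G[B]$ are distinct, so the union of two shattered sets is shattered.

3. Saturating $V(G)\setminus\{v\}$ gives a chordal graph. Take a minimal completion inside it.
\end{proof}

\paragraph{Model of computation.}
The input is read-only, and solutions are printed as lists of fill edges on a write-only output. Space is counted in bits and includes the positions of the heads. A \emph{word} has $O(\log n)$ bits.

We say that a graph or a set is \emph{presented} if adjacency or membership can be decided in space $O(\log n)$ from $G$ and a bounded number of stored strings of $O(n)$ words. Such a query takes polynomial time. Undirected connectivity is decidable in logarithmic space \cite{Reingold}, and logarithmic space computations can be composed a bounded number of times. Hence neighbourhoods, components and saturations in presented graphs are presented. All our constructions are nested to a fixed depth.

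By Theorem~\ref{thm:chordal}(2), a minimal separator of a presented chordal graph can be stored as a pair of vertices, and we can loop over all minimal separators by looping over pairs. Whenever a procedure has a choice, it takes the first valid option in lexicographic order.

\section{Encoding minimal chordal completions}\label{sec:codes}

A code describes a completion in two rounds. The first round names a few minimal separators, each through a connected set that dominates it. The second names a few fill edges, and each of these reveals many more separators at once.

\begin{definition}\label{def:code}
A \emph{code} consists of a sequence $w_1,\dots,w_p$ of vertices, a list of triples $(t,a,b)$ where $t\le p$ and $a,b$ are vertices, and a list of pairs of vertices. Its \emph{length} is the total number of vertices $w_i$, triples and pairs. It is \emph{decoded} with respect to $G$ as follows.
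\begin{enumerate}
\item For each triple $(t,a,b)$, let $A$ be the component of $a$ in $G[\{w_1,\dots,w_t\}]$ and let $C$ be the component of $b$ in $G-N_G[A]$. Saturate $N_G(C)$, ignoring the triple if $A$ or $C$ is undefined. Call the resulting graph $G_1$.
\item For each pair $\{x,y\}$, let $U=N_{G_1}[x]\cap N_{G_1}[y]$. In $G_1$, saturate $N_G(D)$ for every component $D$ of $G-U$.
\end{enumerate}
\end{definition}

Within each round the items are treated independently. So if $G$ is presented and the code is stored, the decoded graph is presented. This section proves the following.

\begin{theorem}\label{thm:code}
Let $G$ have $n$ vertices and dimension $d$. Every $H\in\cM(G)$ has a code of length at most $\min\{8d,3n\}$. If $G$ and $H$ are presented, a procedure $\Encode$ finds such a code in polynomial time with $O(1+\min\{d,n\})$ words.
\end{theorem}

\subsection{Two sources of shattered sets}

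We will build the code greedily, and show that a long code would yield a large shattered set. The first lemma accounts for the separators.

\begin{lemma}\label{lem:private}
Let $H\in\cM(G)$, and let $X=X_1\cup\dots\cup X_k$ be a set of fill edges such that:
\begin{enumerate}
\item for each $i$, the edges of $X_i$ have a common endpoint;
\item if $e\in X_i$, $e'\in X_j$ and $i\ne j$, then $e\cup e'$ is not a clique of $H$;
\item each $e\in X$ lies in a minimal separator $S_e$ of $H$ that contains no other edge of $X$.
\end{enumerate}
Then $X$ is shattered.
\end{lemma}

\begin{proof}
Let $J\subseteq X$ and $R=X\setminus J$. We construct a chordal graph $K$ that contains $H-R$ and no edge of $R$. This suffices. Indeed, put $\cS=\{S_e:e\in J\}$. Then $G_\cS\subseteq H-R\subseteq K$ by condition~3. A minimal completion of $G_\cS$ inside $K$ contains $J$ and avoids $R$, and it belongs to $\cM(G)$ by Theorem~\ref{thm:PS}.

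Take a tree decomposition of $H$ into cliques. For $e\in R$, the nodes whose bags contain $e$ form a subtree $T_e$. Link two edges of $R$ if their subtrees share a node, and group $R$ into the connected classes of this relation. By conditions 1 and 2, the edges of a class have a common endpoint. For each class, contract the union of its subtrees into one node, whose bag is the union of the contracted bags.

In the new decomposition, an edge $e\in R$ lies only in the bag of its own class. To see this, suppose that both ends of $e$ occur in the subtree contracted for some class. By the Helly property of subtrees, $T_e$ meets that subtree, so $e$ belongs to that class.

Now let $Y$ be the bag of a class with common endpoint $x$. Replace it by two adjacent bags
\[Y\setminus\{x\}\qquad\text{and}\qquad Y\setminus\{w: xw\in R\}.\]
The intersection of $Y$ with a neighbouring bag contains no edge of $R$. It is therefore contained in one of the two new bags, to which we attach that neighbour. Doing this for every class gives a tree decomposition of $H-R$ in which no bag contains an edge of $R$. Saturating its bags gives $K$.
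\end{proof}

The second lemma accounts for the vertices used to name the separators. A \emph{minimal dominator} of $S$ is a connected set that dominates $S$ and has no proper connected subset that does so.

\begin{lemma}\label{lem:dominator}
If $S$ is a clique of a graph $L$ and $B$ is a minimal dominator of $S$, then $d(L)\ge|B|-1$.
\end{lemma}

\begin{proof}
We may assume that $|B|\ge2$ and, by Lemma~\ref{lem:basic}(1), that $V(L)=S\cup B$. By minimality, for each $b\in B$ that is not a cut vertex of $L[B]$, there is a vertex $s(b)\in S$ whose only neighbour in $B$ is $b$. Fix such a vertex $b_0$ and let $s_0=s(b_0)$. We show that the non-edges $s_0b$ with $b\in B\setminus\{b_0\}$ are shattered.

Let $J=\{b_1,\dots,b_q\}\subseteq B\setminus\{b_0\}$, listed by non-increasing distance from $b_0$ in $L[B]$. For $1\le t\le q$, let $C_t$ be the component of $b_0$ in $L[B\setminus\{b_1,\dots,b_t\}]$, and let $\Sigma_t=N_L(C_t)$. Then $s_0\in\Sigma_t$ and $\Sigma_t\cap B\subseteq J$. Also $b_t\in\Sigma_t$, because a shortest path from $b_0$ to $b_t$ in $L[B]$ avoids $b_1,\dots,b_{t-1}$.

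We claim that $\Sigma_t$ is a minimal separator. Let $b\in\Sigma_t\cap B$. If $b$ is not a cut vertex of $L[B]$, it is adjacent to $s(b)\in S\setminus\Sigma_t$. Otherwise, let $Z$ be a component of $L[B]-b$ that avoids $b_0$. It is adjacent to $b$ and disjoint from $N_L[C_t]$. A vertex $b'\in Z$ at maximum distance from $b$ in $L[B]$ is not a cut vertex, and $s(b')\in S\setminus\Sigma_t$. In both cases the clique $S\setminus\Sigma_t$ is non-empty, and its component in $L-\Sigma_t$ is adjacent to $b$. This component differs from $C_t$ and is also adjacent to all of $S\cap\Sigma_t$. So it is a second full component, which proves the claim.

For $t<t'$ we have $\Sigma_{t'}\subseteq C_t\cup\Sigma_t$, so these separators are pairwise parallel. Once they are saturated, the neighbours of $s_0$ in $B$ are exactly $J\cup\{b_0\}$. By Lemma~\ref{lem:basic}(3) and Theorem~\ref{thm:PS}(3), the same holds in some minimal completion of $L$.
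\end{proof}

\subsection{Choosing the pairs and the separators}\label{sec:pairs}

Fix $H\in\cM(G)$ and put $d=d(G)$. If $H=G$, the empty code works, so assume that $H$ has a fill edge. For a fill edge $f=xy$, let $U_f=N_H[x]\cap N_H[y]$. For fill edges $f$ and $g$, the three statements $f\subseteq U_g$, $g\subseteq U_f$ and ``$f\cup g$ is a clique of $H$'' are equivalent. When they hold, we say that $f$ and $g$ \emph{touch}.

\begin{lemma}\label{lem:region}
Let $g$ be a fill edge.
\begin{enumerate}
\item The graphs $G-U_g$ and $H-U_g$ have the same components. For each such component $D$, the set $N_G(D)=N_H(D)$ is a minimal separator of $H$ that does not contain $g$.
\item If $f$ is a fill edge with $U_f=U_g$, every minimal separator of $H$ containing $g$ also contains $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $D$ be a component of $H-U_g$. If $g\subseteq N_H(D)$, then $g$ and a path through $D$ form a cycle, and Theorem~\ref{thm:chordal}(3) gives a vertex of $D\cap U_g$. This is impossible, so some end of $g$ lies outside $N_H(D)$. That end is adjacent to all of $N_H(D)$, which is therefore a minimal separator of $H$. By Theorem~\ref{thm:PS}(2), $D$ is connected in $G$ and $N_G(D)=N_H(D)$.

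2. Write the separator as $N_H(a)\cap N_H(b)$ with $a,b$ distinct and non-adjacent. Then $a,b\in U_g=U_f$, so both ends of $f$ are adjacent to $a$ and to $b$.
\end{proof}

\paragraph{Step 1: the pairs.}
Call a fill edge $g$ \emph{tight} if $U_g$ is inclusion-wise minimal among the sets $U_f$. Scan the tight edges, and keep each one that touches no edge kept earlier. Let $g_1,\dots,g_k$ be the result, and write $U_i=U_{g_i}$.

\emph{Every fill edge $f$ is contained in some $U_i$.} Indeed, take a tight edge $f'$ with $U_{f'}\subseteq U_f$. It touches some $g_i$, possibly being equal to it. So $g_i\subseteq U_{f'}\subseteq U_f$, that is, $f\subseteq U_i$.

\paragraph{Step 2: separating the pairs.}
Call a minimal separator $S$ of $H$ \emph{free} if it contains none of $g_1,\dots,g_k$. Each set $U_i\setminus S$ then contains an end of $g_i$, and so lies in a single component of $H-S$. We say that $S$ \emph{splits} $i$ and $j$ if their two components differ.

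Any two distinct indices $i,j$ are split by a free separator. Since $g_j\not\subseteq U_i$, an end of $g_j$ lies in a component $D$ of $H-U_i$. Put $S=N_H(D)$. By Lemma~\ref{lem:region}, $S$ is a minimal separator that does not contain $g_i$. It contains no other $g_l$ because $S\subseteq U_i$. Finally, $U_j\setminus S\subseteq D$, whereas $U_i\cap D=\emptyset$.

Start with $\cS_0=\emptyset$. While some two indices are split by no member of $\cS_0$, add a free separator that splits them. Being split by no member of $\cS_0$ is an equivalence relation on the indices, and each addition refines it strictly. Hence $|\cS_0|\le k-1$.

\paragraph{Step 3: covering the edges at the pairs.}
For each $i$ and each end $x$ of $g_i$, let $R(i,x)$ be the set of fill edges $xw$ with $w\in U_i$ that lie in no member of $\cS_0$. Note that $g_i\in R(i,x)$. A family of minimal separators of $H$ is \emph{irredundant} for $(i,x)$ if each member contains an edge of $R(i,x)$ that lies in no other member.

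We build an irredundant family $\cS(i,x)$ covering $R(i,x)$ as follows. While an edge of $R(i,x)$ is uncovered, add a minimal separator containing it, which exists by Theorem~\ref{thm:PS}(1). After each addition, discard redundant members one at a time. The set of covered edges grows at every round, so there are fewer than $n$ rounds.

\begin{lemma}\label{lem:count}
For each $i$, let $x_i$ be an end of $g_i$ and let $\cT_i$ be irredundant for $(i,x_i)$. Then there is a set $X$ that satisfies the conditions of Lemma~\ref{lem:private} and has size $\sum_i|\cT_i|$. In particular, $\sum_i|\cT_i|\le d$.
\end{lemma}

\begin{proof}
Form $X_i$ by choosing, for each member of $\cT_i$, an edge of $R(i,x_i)$ that lies in no other member. Condition~1 is clear. Let $e\in X_i$ and $e'\in X_j$ with $i\ne j$, and let $S\in\cS_0$ split $i$ and $j$. Neither $e\subseteq U_i$ nor $e'\subseteq U_j$ lies in $S$, so they have ends in different components of $H-S$. This gives condition~2. The separator for which $e$ was chosen contains no other edge of $X_i$. Being a clique, it contains no edge of $X_j$ either. This gives condition~3.
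\end{proof}

Each $\cS(i,x)$ is non-empty, so $k\le d$. Let $\cS$ be the union of $\cS_0$ and of all the families $\cS(i,x)$. Applying Lemma~\ref{lem:count} once for each choice of end gives $|\cS|\le 3d$. Moreover $k\le|\cS|<n$, because each $g_i$ lies in a member of $\cS$ and no clique contains two of them.

\begin{lemma}\label{lem:round2}
With $G_1=G_\cS$ and the pairs $g_1,\dots,g_k$, the second round of decoding produces $H$.
\end{lemma}

\begin{proof}
We have $G_1\subseteq H$, and $G_1$ contains every edge of $H$ between an end of $g_i$ and $U_i$. So the set $U$ computed for $g_i$ is $U_i$. By Lemma~\ref{lem:region}(1), only edges of $H$ are added.

Let $f$ be a fill edge, and choose $i$ with $f\subseteq U_i$. If some vertex of $U_f$ lies outside $U_i$, then its component $D$ in $H-U_i$ satisfies $f\subseteq N_H(D)=N_G(D)$, and $f$ is added. Otherwise $U_f=U_i$, since $g_i$ is tight. By Lemma~\ref{lem:region}(2), $f$ then lies in a member of $\cS$ containing $g_i$, so it is already an edge of $G_1$.
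\end{proof}

\subsection{Naming the separators}\label{sec:names}

It remains to make the first round produce $G_1=G_\cS$. A single separator may need about $d$ vertices to be dominated, so the members of $\cS$ have to share their vertices.

Discard the empty separator if it occurs. For each remaining member of $\cS$, choose a full component of minimum size. List these components as $D_1,\dots,D_r$ by non-decreasing size, and let $S_1,\dots,S_r$ be the separators. By Theorem~\ref{thm:PS}(2), each $D_i$ is connected in $G$ and has neighbourhood $S_i$ in $G$, in $G_1$ and in $H$.

\begin{lemma}\label{lem:laminar}
If $j<i$, then either $D_j\subsetneq D_i$, or $D_j$ is disjoint from $D_i\cup S_i$.
\end{lemma}

\begin{proof}
The two sets are distinct and $|D_j|\le|D_i|$, so $D_i\not\subseteq D_j$. Suppose that the statement fails. Then the sets intersect or are adjacent, and neither contains the other. As they are connected, $D_j$ meets $S_i$ and $D_i$ meets $S_j$. Since $S_j$ is a clique of $H$, it follows that $S_j\subseteq D_i\cup S_i$.

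Let $C\ne D_i$ be a full component of $S_i$. It avoids $S_j$, and it is adjacent to a vertex of $S_i\cap D_j$. Hence $C\subseteq D_j\setminus S_i\subsetneq D_j$. So $|D_i|\le|C|<|D_j|$, a contradiction.
\end{proof}

\paragraph{Step 4: the shared vertices.}
Put $P_i=D_i\setminus\bigcup_{j<i}D_j$. We choose sets $B_i\subseteq P_i$ in turn. Writing $W_i=B_1\cup\dots\cup B_i$, we ensure that $G[W_i\cap D_i]$ has a component $A_i$ that dominates $S_i$.

Call $B\subseteq P_i$ \emph{sufficient} if some component of $G[(W_{i-1}\cap D_i)\cup B]$ dominates $S_i$. Supersets of sufficient sets are sufficient. To see that $P_i$ is sufficient, consider the \emph{children} of $D_i$, that is, the maximal sets $D_j\subsetneq D_i$. They are disjoint and pairwise non-adjacent by Lemma~\ref{lem:laminar}. Each child $D_j$ contains the connected set $A_j\subseteq W_{i-1}$, which dominates its neighbourhood $S_j$. So replacing every child $D_j$ by $A_j$ turns $D_i$ into a connected set that still dominates $S_i$.

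To choose $B_i$, scan $P_i$ in order. Keep a vertex only if the vertices kept so far, together with all vertices after it, do not form a sufficient set. The resulting set $B_i$ is an inclusion-wise minimal sufficient set. During the scan, only its members and the current position are stored.

\begin{lemma}\label{lem:kernel}
$|W_r|\le r+d$.
\end{lemma}

\begin{proof}
We first show that $B_i$, if it is non-empty, is a minimal dominator of $S_i$ in $G_1$. By minimality, $B_i\subseteq A_i$. Consider a path of $G$ with ends in $B_i\cup S_i$ and non-empty interior in $W_{i-1}\cap D_i$. Its interior lies in a single child $D_j$, so its ends belong to $S_j$ and are adjacent in $G_1$. Therefore $B_i$ is connected and dominates $S_i$ in $G_1$.

Conversely, let $B\subseteq B_i$ be connected and dominate $S_i$ in $G_1$. An edge of $G_1$ that is not in $G$ and has an end in $B$ lies in some $S_j$ meeting $D_i$. By Lemma~\ref{lem:laminar}, $D_j\subsetneq D_i$. The edge can thus be replaced by a path through $A_j\subseteq W_{i-1}\cap D_i$. So $B$ is sufficient, and $B=B_i$.

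By Lemma~\ref{lem:dominator}, we get $d(G_1[P_i\cup S_i])\ge|B_i|-1$ for every $i$. Let $L_i=G_1-(D_1\cup\dots\cup D_i)$, with $L_0=G_1$. By Lemma~\ref{lem:laminar}, the graph $L_{i-1}$ is the union of $G_1[P_i\cup S_i]$ and $L_i$, which meet in the clique $S_i$. Lemma~\ref{lem:basic} now gives
\[
d\ \ge\ d(G_1)\ \ge\ \sum_{i=1}^r d(G_1[P_i\cup S_i])\ \ge\ |W_r|-r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
The sequence of the code lists $B_1$, then $B_2$, and so on. The $i$th triple is $(|W_i|,a_i,b_i)$, where $a_i\in A_i$ and $b_i$ lies in a full component $C\ne D_i$ of $S_i$. The pairs are $g_1,\dots,g_k$.

By Lemma~\ref{lem:laminar}, $W_i\setminus D_i$ avoids $D_i\cup S_i$. So the component of $a_i$ in $G[W_i]$ is $A_i$. Since $S_i\subseteq N_G[A_i]\subseteq D_i\cup S_i$, the component of $b_i$ in $G-N_G[A_i]$ is $C$, and the triple saturates $S_i$. The first round thus yields $G_\cS$, and the second yields $H$ by Lemma~\ref{lem:round2}.

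The length is $|W_r|+r+k$. We have $k\le d$, $r\le3d$ and $|W_r|\le4d$, and each of the three terms is at most $n$.

Procedure $\Encode$ follows Steps 1 to 4. Every test in these steps takes logarithmic space, given $G$, $H$ and the lists built so far, and there are polynomially many tests. The lists of pairs, of finished separators (stored without repetition) and of shared vertices only grow, so they never exceed their final sizes. The one family under construction in Step~3 has at most $\min\{d,n\}+1$ members at any time, by Lemma~\ref{lem:count}.
\end{proof}

\section{Computing with codes}\label{sec:compute}

From now on $G$ is the input graph and $d=d(G)$. A procedure runs in \emph{small space} if it takes polynomial time and $O(1+\min\{d,n\})$ words.

The usual way to compute a minimal completion is to add or delete edges one at a time. The intermediate graphs of such a process need not have short codes. We therefore pass only through minimal completions of graphs of dimension at most $d$, and we encode afresh after every step.

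\begin{lemma}\label{lem:complete}
Let $L$ be a presented graph on $V(G)$ with $d(L)\le d$. A procedure $\Complete(L)$ computes in small space a code, with respect to $L$, of a member of $\cM(L)$.
\end{lemma}

\begin{proof}
For $j=1,\dots,n$, we maintain a code of some $H_j\in\cM(L[V_j])$ with respect to $L[V_j]$. For $j=1$ the code is empty. Given the code of $H_j$, the formula of Lemma~\ref{lem:insert} presents a graph $H_{j+1}\in\cM(L[V_{j+1}])$. We run $\Encode$ on $L[V_{j+1}]$ and $H_{j+1}$, and erase the old code. All codes are short, since $d(L[V_j])\le d$ by Lemma~\ref{lem:basic}. A new code does not refer to the old one, so the depth of nesting does not grow.
\end{proof}

We also need a minimal completion inside a prescribed chordal graph. The following lemma supplies the step.

\begin{lemma}\label{lem:step}
Let $L\subseteq K$ be presented graphs, where $K$ is chordal and $L$ is not. One can find in logarithmic space a presented minimal separator of $L$ that is a clique of $K$ but not of $L$.
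\end{lemma}

\begin{proof}
Let $Y\in\{K,L\}$, and let $a,b$ be distinct and non-adjacent in $Y$. Let $D$ be the component of $b$ in $L-N_Y[a]$, let $A$ be the component of $a$ in $L-N_L(D)$, and put $S=N_L(A)$. Then $S\subseteq N_L(D)$, so $S$ is a minimal separator of $L$ that separates $a$ from $b$. If $a$ and $b$ lie on a common hole of $L$, then $S$ contains an inner vertex of both arcs between them, and is not a clique of $L$. We try all triples $(Y,a,b)$, and show that one of them succeeds.

Suppose first that a hole of $L$ contains two vertices $a,b$ that are non-adjacent in $K$. Take $Y=K$, and let $D'$ be the component of $b$ in $K-N_K[a]$. Then $S\subseteq N_L(D)\subseteq N_K(D')$. The last set is a minimal separator of $K$, hence a clique of $K$.

Otherwise every hole of $L$ is a clique of $K$. Take $Y=L$, and take $a,b$ non-adjacent on a hole. Any two vertices of $S\subseteq N_L(a)$ that are non-adjacent in $L$ form a hole together with $a$ and a shortest path between them through $D$. They are therefore adjacent in $K$.
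\end{proof}

\begin{lemma}\label{lem:reduce}
Let $K$ be a presented chordal completion of $G$. A procedure $\Reduce(K)$ computes in small space a code of a member of $\cM(G)$ contained in $K$. The result depends only on the graphs $G$ and $K$.
\end{lemma}

\begin{proof}
For $H\in\cM(G)$, let $L_H$ be obtained from $G$ by saturating those minimal separators of $H$ that are cliques of $K$. Then $L_H\subseteq H$ and $L_H\subseteq K$. The procedure starts with $H=\Complete(G)$ and repeats the following.
\begin{enumerate}
\item If $L_H=H$, return $H$.
\item Otherwise $L_H$ is not chordal, by minimality of $H$. Let $S$ be the separator given by Lemma~\ref{lem:step} for $L_H\subseteq K$, and let $L'$ be $L_H$ with $S$ saturated.
\item Compute $H'=\Complete(L')$, encode it with respect to $G$, and replace $H$ by $H'$.
\end{enumerate}
By Theorem~\ref{thm:PS}(3), $\cM(L')\subseteq\cM(L_H)\subseteq\cM(G)$. Thus $d(L')\le d$ and $H'\in\cM(G)$, as Step~3 of this loop requires. Only a bounded number of codes are stored at a time.

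By Theorem~\ref{thm:PS}(4) applied to $G$, the separators saturated in $L_H$ are minimal separators of $H'$. The same statement applied to $L_H$ shows that $S$ is one as well. All of them are cliques of $K$, so $L_{H'}\supseteq L'\supsetneq L_H$. The loop therefore ends after at most $\binom n2$ rounds, with $H=L_H\subseteq K$.
\end{proof}

\section{Enumeration of minimal chordal completions: small space}\label{sec:enum}

For an edge $e=xy$ of a chordal graph $H$, the graph $\Flip(H,e)$ is obtained by deleting $e$ and saturating $N_H(x)\cap N_H(y)$. Brosse, Limouzy and Mary \cite{BLM} proved that it is chordal. For $H\in\cM(G)$ and a fill edge $e$, we put
\[\Succ(H,e)=\Reduce(\Flip(H,e)).\]
This is a minimal completion, and its code can be computed in small space from a code of $H$.

We now define a path from the root $H_0=\Complete(G)$ to any solution $F$. It removes the edges that are not in $F$, first within $V_2$, then within $V_3$, and so on.

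Let $H\ne F$ be minimal completions, so that $H\not\subseteq F$. The \emph{level} of $(H,F)$ is the least $j$ with $H[V_j]\not\subseteq F[V_j]$. For this $j$, a vertex $w\in V_{j-1}$ is \emph{admissible} if
\begin{itemize}
\item $wv_j$ is an edge of $H$ but not of $F$, and
\item $N_H(w)\cap N_H(v_j)\cap V_{j-1}$ is a clique of $F$.
\end{itemize}

\begin{lemma}\label{lem:admissible}
An admissible vertex exists. If $w$ is admissible and $H'=\Succ(H,wv_j)$, then $H'[V_{j-1}]\subseteq F[V_{j-1}]$ and $N_{H'}(v_j)\subseteq N_H(v_j)\setminus\{w\}$.
\end{lemma}

\begin{proof}
Add $v_j$ to $F[V_{j-1}]$ as a universal vertex. The result is chordal and contains both $H[V_j]$ and $F[V_j]$. By Theorem~\ref{thm:chordal}(4), it can be reduced to $F[V_j]$ by deleting edges at $v_j$ one at a time, while staying chordal. Let $wv_j$ be the first deleted edge that belongs to $H$. Just before this deletion, the current graph contains $H[V_j]$. If two vertices of $N_H(w)\cap N_H(v_j)\cap V_{j-1}$ were non-adjacent in $F$, the deletion would create a hole of length four. So $w$ is admissible.

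The second statement holds for $\Flip(H,wv_j)$ by the definition of admissibility, and $H'$ is a subgraph of that graph.
\end{proof}

Let $\Next(H,F)$ be the edge $wv_j$, where $w$ is the first admissible vertex. It can be found in logarithmic space. The \emph{canonical path} of $F$ is the sequence $H_0,H_1,\dots$ given by
\[H_{t+1}=\Succ(H_t,\Next(H_t,F))\qquad\text{as long as } H_t\ne F.\]
By Lemma~\ref{lem:admissible}, the level never decreases. While it stays equal to $j$, the set $N_{H_t}(v_j)\cap V_{j-1}$ shrinks strictly. So the path ends at $H_q=F$ for some $q\le\binom n2$.

For $F\ne H_0$, we define $\Parent(F)=H_{q-1}$. We call $\Next(H_{q-1},F)$ the \emph{last edge} of $F$, and we write $\lambda(F)$ for the level of $(H_{q-1},F)$. The parent and the last edge are computable in small space, by following the path while storing $F$ and two consecutive solutions.

\begin{lemma}\label{lem:prefix}
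Let $F\ne H_0$ have canonical path $H_0,\dots,H_q$. Put $P=\Parent(F)$ and $j=\lambda(F)$. Then $P[V_{j-1}]\subseteq F[V_{j-1}]$. If equality holds, the canonical path of $P$ is $H_0,\dots,H_{q-1}$, and each of its steps has the same level as in the path of $F$.
\end{lemma}

\begin{proof}
The inclusion follows from the definition of the level. Assume equality, let $t<q-1$, and let $i\le j$ be the level of $(H_t,F)$. We show that $H_t\ne P$, that $(H_t,P)$ has level $i$, and that $\Next(H_t,P)=\Next(H_t,F)$. If $i<j$, this is immediate: the level and the admissible vertices are determined by $H_t$ and $F[V_i]=P[V_i]$.

Let $i=j$, and put $Z_u=N_{H_u}(v_j)\cap V_{j-1}$. All steps from $t$ onwards have level $j$, so
\[Z_t\supsetneq Z_{t+1}\supseteq Z_{q-1}\supsetneq Z_q.\]
The vertex $w$ chosen at step $t$ lies in $Z_t\setminus Z_{t+1}$, so it is not a neighbour of $v_j$ in $P$. Hence $H_t\ne P$, and $(H_t,P)$ has level $j$. The second condition of admissibility is the same for $P$ and for $F$. The first asks for membership in $Z_t\setminus Z_{q-1}$ for $P$, and in the larger set $Z_t\setminus Z_q$ for $F$. So $w$ is admissible for $P$, and every vertex admissible for $P$ is admissible for $F$. Thus $w$ is also the first admissible vertex for $P$.
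\end{proof}

\begin{lemma}\label{lem:tree}
The function $\Parent$ defines a tree on $\cM(G)$ rooted at $H_0$.
\end{lemma}

\begin{proof}
Every solution other than $H_0$ has a parent, so it suffices to exclude cycles. Suppose that there is one, and let $j$ be the least value of $\lambda$ on it. By Lemma~\ref{lem:prefix}, the subgraph induced by $V_{j-1}$ can only lose edges when we pass to a parent on the cycle. It is therefore the same all along the cycle.

Among the solutions $F$ of the cycle with $\lambda(F)=j$, choose one with a shortest canonical path. Its parent $P$ is on the cycle, so $P\neq H_0$. By Lemma~\ref{lem:prefix}, $P$ has a shorter canonical path and $\lambda(P)\le j$. This contradicts the choice of $j$ or of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We traverse the tree of Lemma~\ref{lem:tree} by Reverse Search \cite{AF}. We store a code of the current solution $H$, a position in the list of pairs of vertices, and the parity of the depth.

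At $H$, we try the fill edges $e$ in order. We move down to $F=\Succ(H,e)$ if $F\ne H_0$, $\Parent(F)=H$ and $e$ is the last edge of $F$. Each child of $H$ is reached in this way exactly once. When the fill edges of $H$ are exhausted, we stop if $H=H_0$. Otherwise we compute the parent and the last edge of $H$, move up to the parent, and resume just after that edge. Two solutions are compared by decoding them pair by pair. Each move takes polynomial time and involves a bounded number of codes.

Following \cite{NU}, we print a solution on entering it if its depth is even, and on leaving it if its depth is odd. Entering a node of odd depth, or leaving a node of even depth, is followed either by an event that prints or by the end of the traversal. The delay is therefore polynomial. A solution is printed directly from its code, in logarithmic space.
\end{proof}

\section{Lower bounds and hereditary classes}\label{sec:lower}

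On a fixed input, the configuration of a deterministic algorithm at the moment when it starts to print a solution determines that solution. Listing $M$ solutions therefore takes $\Omega(\log M)$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to give a graph with at most $n$ vertices, dimension at most $d$, and $n^{\Omega(d)}$ minimal completions. We then add isolated vertices.

Suppose that $d\le\sqrt n$, and let $t=\lfloor n/(2d)\rfloor\ge2$. In the complete graph on $2t$ vertices minus a perfect matching, any two non-edges span a hole. Its minimal completions are the $t$ graphs that leave exactly one non-edge. The disjoint union of $d$ copies has $t^d=n^{\Omega(d)}$ minimal completions. A shattered set contains at most one non-edge of each copy, and no pair joining two copies.

Suppose that $d>\sqrt n$. Take two cliques $\{x_0,\dots,x_d\}$ and $\{y_0,\dots,y_d\}$, joined by the edges $x_iy_i$. A supergraph is chordal exactly when the neighbourhoods of the vertices $x_i$ in the second clique are nested. So the minimal completions correspond to the linear orders $\prec$ on $\{0,\dots,d\}$, with $x_iy_j$ a fill edge if and only if $j\prec i$. There are $(d+1)!=n^{\Omega(d)}$ of them. View a shattered set as a multigraph on $\{0,\dots,d\}$. Every orientation of it must be acyclic, so it is a forest and has at most $d$ edges.
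\end{proof}

For the dichotomy, we show that the shattered sets of Section~\ref{sec:codes} are already present in small induced subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume that the second alternative fails. A graph of dimension at least $h$ has at least $2^h$ minimal completions. So for every constant $\alpha$,
\begin{quote}
$(*)$\quad only finitely many integers $h$ admit a graph of $\cC$ with at most $\alpha h$ vertices and dimension at least $h$.
\end{quote}

\emph{Minimal dominators have bounded size.} Let $S$ be a non-empty minimal separator of $G\in\cC$. Let $B$ be a largest minimal dominator of $S$, and suppose that $|B|\ge2$. It lies in a full component of $S$. Let $B'$ be a minimal dominator in another full component, so that $|B'|\le|B|$.

For each vertex $b$ that is not a cut vertex of $G[B]$, choose a vertex of $S$ whose only neighbour in $B$ is $b$. Let $S'$ be the set of chosen vertices. Any proper connected subset of $B$ misses such a vertex $b$: extend a spanning tree of the subset to one of $G[B]$, and take a leaf outside the subset. Hence $B$ is a minimal dominator of $S'$. The graph $G[B\cup S'\cup B']$ has at most $3|B|$ vertices, and $S'$ is a minimal separator of it. Saturating $S'$ and applying Lemmas~\ref{lem:basic} and~\ref{lem:dominator} shows that this graph has dimension at least $|B|-1$. By $(*)$, the size of $B$ is at most a constant $c$ that depends only on $\cC$.

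\emph{The sets $X$ of Lemma~\ref{lem:private} have bounded size.} Let $G\in\cC$, and let $H$ and $X$ be as in that lemma. For each $e\in X$, take minimal dominators of $S_e$ in two different full components. Let $W$ consist of all these sets and of the ends of the edges of $X$, so that $|W|\le(2c+2)|X|$. Let $H'$ be a minimal completion of $G[W]$ contained in $H[W]$.

In $H'$, the two sets chosen for $e$ are connected, dominate $S_e\cap W$, and are separated by it. So $S_e\cap W$ is a minimal separator of $H'$. In particular it is a clique, and $e$ is a fill edge of $H'$. The three conditions of Lemma~\ref{lem:private} thus hold for $G[W]$ and $H'$, which gives $d(G[W])\ge|X|$. By $(*)$, the size of $X$ is bounded.

\emph{Codes have bounded length.} By Lemma~\ref{lem:count} and the previous paragraph, the numbers $k$ and $|\cS|$ of Section~\ref{sec:pairs} are bounded on $\cC$. In Section~\ref{sec:names}, each $A_i$ contains a minimal dominator $A$ of $S_i$ in $G$. The set $B_i\cap A$ is sufficient, so $B_i\subseteq A$ and $|B_i|\le c$. Hence every minimal completion of a graph of $\cC$ has a code whose length is at most a constant $\ell$.

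There are $n^{O(\ell)}$ such codes, which bounds the number of solutions. To list the solutions, run through all these codes in order. Print the decoded graph if it is a minimal completion and no earlier code gives the same graph. These tests take logarithmic space. Indeed, a graph has a hole if and only if some vertex $v$ has two non-adjacent neighbours that are joined by a path with interior outside $N[v]$. By Theorem~\ref{thm:chordal}(4), a chordal completion is minimal if and only if deleting any single fill edge creates a hole.
\end{proof}

\end{document}
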